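# Endogenous bankruptcy with positive jumps of assets: a short proof for the continuous- and periodic-observation models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mata López, Pérez and Yamazaki found the optimal bankruptcy barrier in the Leland–Toft model driven by a spectrally positive Lévy process, under continuous and under Poisson observations. We give a short proof of both theorems. The equity value is decomposed along the successive lows of the observed asset value, and one inequality then gives both optimality and limited liability. The proof needs no scale functions or killed resolvents. We also determine when the zero barrier is feasible, which corrects the original statements in one range of parameters. The argument for periodic observations extends to every Lévy process.

*AMS 2020 Subject Classifications:* 60G40, 60G51, 91G40.

## 1. Introduction

In the capital structure models of Leland [10] and Leland and Toft [11], the shareholders choose the asset level at which the firm goes bankrupt. They seek the level that maximizes the equity value among those that keep it nonnegative. Negative jumps of the asset value were treated by Hilberink and Rogers [6], Kyprianou and Surya [8], and Surya and Yamazaki [15], and two-sided exponential jumps by Chen and Kou [3]. Palmowski et al. [13] introduced the variant in which the asset value is seen only at Poisson times.

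This paper concerns the spectrally positive case with a tax cutoff, solved by Mata López, Pérez and Yamazaki [12, Theorems 1 and 2]. Their barrier is determined by smooth fit under continuous observations and by continuous fit under periodic observations. Their proof, the only one we know, first computes the equity value in terms of scale functions. It uses killed resolvent densities and the Poissonian identities of Albrecher et al. [1] and Landriault et al. [9]. In each model it then differentiates in the barrier to compare barriers, differentiates in the asset value to verify limited liability, and treats a zero candidate separately.

We avoid these computations. Bankruptcy can occur only when the observed asset value reaches a new low. The equity value is therefore a sum, or an integral, of contributions from the lows that lie above the barrier. Every low above the candidate barrier contributes a nonnegative amount, so raising the barrier can only reduce the equity value. Raising it past the current asset value reduces the equity value to zero, so limited liability follows from the same inequality. From fluctuation theory we use only the law of the downward passage time and the Wiener–Hopf factorization.

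The ingredients have precedents. Telescoping along ladder epochs is used for optimal stopping with one discount rate by Christensen and Irle [4]. Representing a payoff through a running extremum goes back to Darling, Liggett and Taylor [5]; see also Surya [14]. The Wiener–Hopf factorization was applied to the present model in [6]. Comparing the two discount rates in order to rank barriers is an idea from [8, 15], also used in [12, 13], where it is applied to derivatives of scale-function formulas. In particular, Proposition 1 below is an integrated form of a derivative computed in [12]. Our contribution is to obtain the decomposition directly and to draw both theorems from it.

One correction to [12] is needed. That paper admits the barrier $0$, but its argument against barriers below the candidate covers only positive ones. In one range of parameters the candidate is positive, while $0$ is feasible and better. We identify this range exactly, prove the theorems as originally stated outside it, and give the correct statement inside it.

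Section 2 sets up the model and proves a verification lemma. Sections 3 and 4 apply it to continuous and periodic observations. Section 5 recovers the results of [12] on the two-stage problem, and Section 6 records two further consequences.

## 2. Preliminaries

Let $X$ be a Lévy process with $X_0=0$, no negative jumps, and non-monotone paths. Put $\psi(\theta)=\log\mathbb E[e^{-\theta X_1}]$ for $\theta\ge0$. For $q>0$, let $\Phi(q)$ be the positive root of $\psi(\theta)=q$, which is strictly increasing in $q$. Let $\mathbf e_q$ be an independent exponential time of rate $q$. We set $\inf\emptyset=\infty$, and a term with a factor $e^{-q\tau}$ is zero on $\{\tau=\infty\}$.

We use two textbook facts. First, for $x\ge0$ and $\tau=\inf\{t\ge0:X_t<-x\}$,
$$
X_\tau=-x\ \text{ on }\{\tau<\infty\},\qquad \mathbb E[e^{-q\tau}]=e^{-\Phi(q)x};\tag{2.1}
$$
see [7, Theorem 3.12]. Second, with $S_q=\sup_{t\le\mathbf e_q}X_t$, the Wiener–Hopf factorization [2, Theorem VI.5 and Corollary VII.2] states that
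$$
X_{\mathbf e_q}=S_q-\xi_q,\quad\text{where $\xi_q$ is independent of $S_q$ and exponential with rate $\Phi(q)$.}\tag{2.2}
$$

### 2.1. The Leland–Toft model

The asset value is $V_t=Ve^{X_t}$, with $V>0$. The interest rate $r$, debt retirement rate $m$, coupon rate $\rho$, tax rate $\kappa$ and face value of debt $P$ are positive. The fraction lost at bankruptcy is $\eta\in(0,1)$, and the tax cutoff is $V_T\ge0$.

The set $\mathcal T$ of observation times is $[0,\infty)$ in the continuous model. In the periodic model it consists of $T_0=0$ and the jump times $T_1<T_2<\cdots$ of an independent Poisson process of rate $\lambda>0$. A barrier $b\ge0$, written $V_B$ in [12], triggers bankruptcy at
$$\sigma_b=\inf\{t\in\mathcal T:V_t<b\}.$$
The debt, firm and equity values are
$$
\begin{aligned}
\mathcal D(V;b)&=P(\rho+m)\,\mathbb E\Big[\int_0^{\sigma_b}e^{-(r+m)t}dt\Big]+(1-\eta)\,\mathbb E\big[e^{-(r+m)\sigma_b}V_{\sigma_b}\big],\\
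\mathcal V(V;b)&=V+\kappa\rho P\,\mathbb E\Big[\int_0^{\sigma_b}e^{-rt}\mathbf 1_{\{V_t\ge V_T\}}dt\Big]-\eta\,\mathbb E\big[e^{-r\sigma_b}V_{\sigma_b}\big],\\
\mathcal E(V;b)&=\mathcal V(V;b)-\mathcal D(V;b).
\end{aligned}
$$
If $V<b$, then $\sigma_b=0$ and $\mathcal E(V;b)=0$.

A barrier $b$ is *feasible* if it meets the limited liability constraint $\mathcal E(V;b)\ge0$ for all $V\ge b$. A feasible barrier is *optimal* if, for every $V$, it maximizes $\mathcal E(V;\cdot)$ over the feasible barriers. As in [12], we verify three properties of a candidate $b^*$.

- **(O1)** No barrier in $(0,b^*)$ is feasible.
- **(O2)** For $b>b^*$ and $V>0$, we have $\mathcal E(V;b^*)\ge\mathcal E(V;b)$, strictly if $V>b^*$.
- **(O3)** The barrier $b^*$ is feasible.

To separate the two discount rates, put $\alpha=\kappa\rho/r$, $\beta=(\rho+m)/(r+m)$, and
$$
G(v)=\eta v+\alpha P\,\mathbb P\big(ve^{X_{\mathbf e_r}}\ge V_T\big),\qquad H(v)=(1-\eta)v-\beta P .
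$$
The second term of $G$ is the value of the tax rebates if bankruptcy never occurs. The strong Markov property at $\sigma_b$ therefore gives, in both models,
$$
\mathcal E(V;b)=\Big(G(V)-\mathbb E\big[e^{-r\sigma_b}G(V_{\sigma_b})\big]\Big)+\Big(H(V)-\mathbb E\big[e^{-(r+m)\sigma_b}H(V_{\sigma_b})\big]\Big).\tag{2.3}
$$
The two brackets equal $\mathcal V(V;b)-(1-\eta)V$ and $(1-\eta)V-\mathcal D(V;b)$, respectively.

### 2.2. A verification lemma

All functions of the asset value used below are Borel and bounded on bounded subsets of $(0,\infty)$.

**Lemma 1.** *Suppose that functions $A$, $B$ and $F=A+B$ satisfy the following conditions.*

*(a) $A\ge0$, and $F$ is right-continuous and strictly increasing with $F(\infty)=\infty$.*

*(b) For each $V>0$ there are finite measures $\mu_r\ge\mu_{r+m}$ on $(0,V]$, charging every open subinterval, such that*
$$
\mathcal E(V;b)=\int_{\{v\ge b\}}A\,d\mu_r+\int_{\{v\ge b\}}B\,d\mu_{r+m},\qquad b\ge0.\tag{2.4}
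$$

*(c) $F(b)\ge0$ for every feasible $b>0$.*

*Then $b^*=\inf\{v>0:F(v)>0\}$ satisfies (O1)–(O3).*

*Proof.* By (a), $F(v)<0$ for $v<b^*$, and $F(v)\ge0$ for $v\ge b^*$, strictly if $v>b^*$. Thus (c) gives (O1). For $b>b^*$, put $I=[b^*,b)\cap(0,V]$. Since $A\ge0$ and $\mu_r\ge\mu_{r+m}$,
$$
\mathcal E(V;b^*)-\mathcal E(V;b)=\int_IA\,d\mu_r+\int_IB\,d\mu_{r+m}\ \ge\ \int_IF\,d\mu_{r+m}\ \ge\ 0 .
$$
If $V>b^*$, then $I$ contains an open interval and the last inequality is strict. This proves (O2). Taking $b>\max(V,b^*)$, so that $\mathcal E(V;b)=0$, proves (O3). ∎

### 2.3. The zero barrier

Properties (O1)–(O3) make $b^*$ optimal unless $b^*>0$ and the barrier $0$ is feasible. The next lemma settles that case in both models.

**Lemma 2.** *The barrier $0$ is feasible if and only if*
$$
V_T=0\quad\text{and}\quad\alpha\ge\beta.\tag{Z}
$$
*In that case it is the only optimal barrier.*

*Proof.* The function $\mathcal E(\cdot\,;0)=G+H$ is strictly increasing, with limit $P(\alpha\mathbf 1_{\{V_T=0\}}-\beta)$ at $0$. This proves the first claim. Under (Z) we have $G+H>0$. Since $G\ge0$, (2.3) gives, for $b>0$,
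$$
\mathcal E(V;0)-\mathcal E(V;b)\ge\mathbb E\big[e^{-(r+m)\sigma_b}(G+H)(V_{\sigma_b})\big]\ge0,
$$
and the last inequality is strict for $V<b$. ∎

## 3. The optimal barrier under continuous observations

### 3.1. Expression for the equity value

For $\theta>0$, define
$$
R_\theta\phi(v)=\int_0^v\Big(\frac uv\Big)^{\theta}\phi(u)\,\frac{du}u=\int_0^\infty e^{-\theta y}\phi(ve^{-y})\,dy .\tag{3.1}
$$
This operator multiplies constants by $1/\theta$ and the function $v\mapsto v$ by $1/(1+\theta)$.

Let $\pi(v)=\mathbb P(ve^{S_r}\ge V_T)$. This function is nondecreasing and right-continuous. It equals $1$ if $V_T=0$, and $\pi(0+)=0$ otherwise. By (2.2),
$$\mathbb P\big(ve^{X_{\mathbf e_r}}\ge V_T\big)=\mathbb E\big[\pi(ve^{-\xi_r})\big]=\Phi(r)R_{\Phi(r)}\pi(v).$$
Hence
$$
G=R_{\Phi(r)}A,\qquad H=R_{\Phi(r+m)}B,\tag{3.2}
$$
where
$$
\begin{aligned}
A(v)&=\eta\,(1+\Phi(r))\,v+\alpha P\,\Phi(r)\,\pi(v),\\
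B(v)&=(1-\eta)(1+\Phi(r+m))\,v-\beta P\,\Phi(r+m).
\end{aligned}
$$

**Proposition 1.** *Under continuous observations, for $0\le b\le V$,*
$$
\mathcal E(V;b)=\int_b^V\Big[\Big(\frac vV\Big)^{\Phi(r)}A(v)+\Big(\frac vV\Big)^{\Phi(r+m)}B(v)\Big]\frac{dv}v .\tag{3.3}
$$

*Proof.* For $b>0$, (2.1) and (3.2) show that the first bracket in (2.3) equals
$$
G(V)-\Big(\frac bV\Big)^{\Phi(r)}G(b)=\int_b^V\Big(\frac vV\Big)^{\Phi(r)}A(v)\,\frac{dv}v .
$$
For $b=0$ the subtracted term is absent and the same formula holds. The second bracket is treated in the same way. ∎

### 3.2. The candidate barrier

With the constants of [12],
$$
C=1+\eta\Phi(r)+(1-\eta)\Phi(r+m),\qquad K=\beta\Phi(r+m)-\alpha\Phi(r),
$$
the function $F=A+B$ is
$$
F(v)=Cv-P\big[K+\alpha\Phi(r)(1-\pi(v))\big].\tag{3.4}
$$
Since $A$ and $B$ are right-continuous, (3.3) gives, for $b>0$,
$$
\mathcal E(b;b)=0,\qquad\frac{\partial\mathcal E}{\partial V}(b+;b)=\frac{F(b)}b .\tag{3.5}
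$$
The candidate of [12] is the infimum of the barriers at which this derivative is positive, that is,
$$
V_B^*=\inf\{v>0:F(v)>0\}.
$$
If $V_T>0$, then $F(0+)=-\beta P\Phi(r+m)<0$. If $V_T=0$, then $F(v)=Cv-KP$. Thus $V_B^*=0$ exactly when $V_T=0$ and $K\le0$, as in [12].

**Remark 1.** Although the proof does not need it, the scale-function form of the barrier follows at once. If $W^{(r)}$ is the $r$-scale function of $-X$, then by [7, Theorem 8.1],
$$\mathbb P(S_r\le x)=\frac r{\Phi(r)}W^{(r)}(x)-r\int_0^xW^{(r)}(y)\,dy.$$
Substitution in (3.4) shows that the function $f$ of [12] is $f(v)=F(v-)/C$. Hence $V_B^*=\inf\{v>0:f(v)>0\}$.

### 3.3. Optimality of $V_B^*$

**Theorem 1.** *Under continuous observations, $V_B^*$ satisfies (O1)–(O3). It is the optimal bankruptcy level, except when $V_B^*>0$ and (Z) holds. In that case it is optimal among positive barriers, and $0$ is optimal among all barriers.*

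*Proof.* We apply Lemma 1. Clearly $A\ge0$, and (3.4) gives the rest of (a). Proposition 1 gives (b) with $\mu_q(dv)=(v/V)^{\Phi(q)}\,dv/v$, because $\Phi(r)<\Phi(r+m)$. Condition (c) follows from (3.5). This proves (O1)–(O3), and Lemma 2 gives the remaining claims. ∎

## 4. The optimal barrier under periodic observations

### 4.1. Expression for the equity value

The observed asset value reaches new lows at the times
$$
L_0=0,\qquad L_{n+1}=\inf\{t\in\mathcal T:t>L_n,\ X_t<X_{L_n}\},
$$
where $L_{n+1}=\infty$ if $L_n=\infty$. For $q>0$, define an operator and a measure on $(0,V]$ by
$$
Q_q\phi(v)=\mathbb E\big[e^{-qL_1}\phi(ve^{X_{L_1}})\big],\qquad\mu_q(dv)=\sum_{n\ge0}\mathbb E\big[e^{-qL_n};\,V_{L_n}\in dv\big].
$$
Clearly $\mu_r\ge\mu_{r+m}$. These measures are finite, since $L_n\ge T_n$ and $\mathbb E[e^{-qT_n}]=(\lambda/(\lambda+q))^n$. Put
$$
A_\lambda=G-Q_rG,\qquad B_\lambda=H-Q_{r+m}H,\qquad F_\lambda=A_\lambda+B_\lambda .
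$$

**Proposition 2.** *Under periodic observations, (2.4) holds with these measures and with $A_\lambda,B_\lambda$ in place of $A,B$. In particular, $\mathcal E(v;v)=F_\lambda(v)$ for $v>0$.*

*Proof.* The time $\sigma_b$ is the first $L_n$ at which $V_{L_n}<b$, and is infinite if there is none. Hence the following sum telescopes:
$$
\phi(V)-e^{-q\sigma_b}\phi(V_{\sigma_b})=\sum_{n\ge0}\mathbf 1_{\{L_n<\infty,\ V_{L_n}\ge b\}}\Big(e^{-qL_n}\phi(V_{L_n})-e^{-qL_{n+1}}\phi(V_{L_{n+1}})\Big).
$$
This also holds on $\{\sigma_b=\infty\}$, because $L_n\to\infty$ and $\phi$ is bounded on $(0,V]$. As $\mu_q$ is finite, we may take expectations term by term. By the strong Markov property at $L_n$, the right side has expectation $\int_{\{v\ge b\}}(\phi-Q_q\phi)\,d\mu_q$. Apply this to the two brackets in (2.3). The last claim is the case $b=V$, since $\mu_q(\{V\})=1$. ∎

### 4.2. The candidate barrier

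To make $F_\lambda$ explicit we compute $Q_q$. The formula is a special case of [1, Theorem 3.1], and we include a direct proof.

**Lemma 3.** *For $q>0$, we have $Q_q=(\Phi(q+\lambda)-\Phi(q))\,R_{\Phi(q+\lambda)}$.*

*Proof.* Write $\theta=\Phi(q+\lambda)$. For $x,y\ge0$, (2.2) gives
$$
\mathbb E\big[e^{-qT_1};\,x+X_{T_1}<-y\big]=\frac{\lambda}{q+\lambda}\,\mathbb P(\xi_{q+\lambda}>S_{q+\lambda}+x+y)=e^{-\theta y}\,\mathbb E\big[e^{-qT_1};\,x+X_{T_1}<0\big].
$$
Apply this at time $T_n$ on $\{L_1>T_n\}$, with $x=X_{T_n}\ge0$, and sum over $n\ge0$. We obtain $\mathbb E[e^{-qL_1};X_{L_1}<-y]=ce^{-\theta y}$, where $c=\mathbb E[e^{-qL_1}]$. Thus $Q_q=c\theta R_\theta$.

The sequence $e^{-qT_n-\Phi(q)X_{T_n}}$ is a martingale, because $\psi(\Phi(q))=q$. On $\{L_1>T_n\}$ it is at most $e^{-qT_n}$, whose mean tends to $0$. Optional stopping therefore gives
$$1=\mathbb E\big[e^{-qL_1-\Phi(q)X_{L_1}}\big]=\frac{c\theta}{\theta-\Phi(q)},$$
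so $c\theta=\theta-\Phi(q)$. ∎

Convolving the exponential kernels in (3.1) gives $(\theta'-\theta)R_{\theta'}R_\theta=R_\theta-R_{\theta'}$. Lemma 3 and (3.2) therefore yield
$$
A_\lambda=R_{\Phi(r+\lambda)}A\ge0,\qquad B_\lambda=R_{\Phi(r+m+\lambda)}B.\tag{4.1}
$$
Consequently,
$$
F_\lambda(v)=C_\lambda v-P\big[K_\lambda+\alpha\Phi(r)\,R_{\Phi(r+\lambda)}(1-\pi)(v)\big],\tag{4.2}
$$
where the constants are again those of [12]:
$$
C_\lambda=\eta\,\frac{1+\Phi(r)}{1+\Phi(r+\lambda)}+(1-\eta)\frac{1+\Phi(r+m)}{1+\Phi(r+m+\lambda)},\qquad
K_\lambda=\frac{\beta\,\Phi(r+m)}{\Phi(r+m+\lambda)}-\frac{\alpha\,\Phi(r)}{\Phi(r+\lambda)} .
$$
By the two expressions in (3.1), $R_\theta(1-\pi)$ is continuous, bounded and nonincreasing. So $F_\lambda$ is continuous and strictly increasing, with $F_\lambda(\infty)=\infty$. Define
$$
V_B^{*,\lambda}=\inf\{v>0:F_\lambda(v)>0\}.
$$
If $V_T>0$, then $F_\lambda(0+)=-\beta P\Phi(r+m)/\Phi(r+m+\lambda)<0$. If $V_T=0$, then $F_\lambda(v)=C_\lambda v-K_\lambda P$. Hence $V_B^{*,\lambda}=0$ when $V_T=0$ and $K_\lambda\le0$. In all other cases it is the unique positive root of $\mathcal E(v;v)=0$. This is the candidate of [12].

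### 4.3. Optimality of $V_B^{*,\lambda}$

**Theorem 2.** *Under periodic observations, $V_B^{*,\lambda}$ satisfies (O1)–(O3). It is the optimal bankruptcy level, except when $V_B^{*,\lambda}>0$ and (Z) holds. In that case it is optimal among positive barriers, and $0$ is optimal among all barriers.*

*Proof.* We apply Lemma 1 to $A_\lambda$ and $B_\lambda$. Condition (a) was just checked. Proposition 2 gives (b), since by Lemma 3 the term $n=1$ of $\mu_q$ has a positive density on $(0,V)$. Condition (c) holds because $F_\lambda(b)=\mathcal E(b;b)$. This proves (O1)–(O3), and Lemma 2 gives the remaining claims. ∎

**Remark 2.** The exception in Theorems 1 and 2 cannot be removed. Take $V_T=0$, $r=0.05$, $m=\rho=0.2$ and $\kappa=0.4$, so that $\alpha=\beta=1.6$. Then $K>0$ for every $X$. Also $K_\lambda>0$, because $\Phi(q)/\Phi(q+\lambda)=1-\mathbb E[e^{-qL_1}]$ is strictly increasing in $q$. Both candidates are therefore positive, and give zero equity below the barrier. The barrier $0$, however, gives $\mathcal E(V;0)=V>0$ for all $V$. Propositions 1 and 6 of [12], which exclude barriers below the candidate, must thus be read as statements about positive barriers, as in (O1).

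## 5. Two-stage problem

We now let the face value $P$ vary and recover [12, Theorems 3 and 4]. As there, assume $V_T=0$. In the continuous model, write $b(P)=V_B^*$ and $\epsilon=K/C$. In the periodic model, write $b(P)=V_B^{*,\lambda}$ and $\epsilon=K_\lambda/C_\lambda$.

**Theorem 3.** *If $\epsilon\le0$, then $b(P)=0$ and the firm value is $V+\alpha P$. If $\epsilon>0$, then $b(P)=\epsilon P$, and the firm value $\mathcal V(V;b(P))$ is strictly concave in $P$ on $[0,V/\epsilon]$.*

*Proof.* The formulas for $b(P)$ follow from (3.4) and (4.2) with $\pi=1$. Here $G(v)=\eta v+\alpha P$, so
$$
\mathcal V(V;b)=V+\alpha P-\mathbb E\big[e^{-r\sigma_b}G(V_{\sigma_b})\big].
$$
The expectation vanishes for $b=0$. For $0<b\le V$, apply (2.1) and the strong Markov property at the first time $(V_t)$ passes below $b$, whether observed or not. The expectation equals $(b/V)^{\Phi(r)}G(b)$ in the continuous model and $(b/V)^{\Phi(r)}Q_rG(b)$ in the periodic model.

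When $b=\epsilon P$, both $G(b)$ and $Q_rG(b)$ are positive constant multiples of $P$. The firm value is then $V+\alpha P-kP^{1+\Phi(r)}$, with $k>0$ independent of $P$. This is strictly concave. ∎

## 6. Concluding remarks

The periodic model with jumps in both directions is proposed for future work in [12]. The proofs of Lemmas 1 and 2 and of Proposition 2 do not use the absence of negative jumps. For any Lévy process,
$$
A_\lambda(v)=\eta v\big(1-\mathbb E[e^{-rL_1+X_{L_1}}]\big)+\kappa\rho P\,\mathbb E\Big[\int_0^{L_1}e^{-rt}\mathbf 1_{\{ve^{X_t}\ge V_T\}}dt\Big].
$$
Since $X_{L_1}<0$ on $\{L_1<\infty\}$, this function is nonnegative, increasing and right-continuous. For the same reason $B_\lambda$ is affine with positive slope, so condition (a) holds. Theorem 2 is therefore true for every Lévy process, with the barrier $\inf\{v>0:\mathcal E(v;v)>0\}$, provided the strictness claim in (O2) is dropped. That claim was the only use of the assumption that the measures charge every interval. This covers in particular the spectrally negative model of [13].

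In the spectrally positive case, (4.1) also proves the convergence of the barriers observed numerically in [12]. For monotone $\phi$, we have $\theta R_\theta\phi(v)\to\phi(v-)$ as $\theta\to\infty$. As $\lambda\to\infty$, we have $\Phi(\lambda)\to\infty$, and $\Phi(q+\lambda)/\Phi(\lambda)\to1$ because $\Phi$ is increasing and concave. Hence $\Phi(\lambda)F_\lambda(v)\to F(v-)$. This limit is negative for $v<V_B^*$ and positive for $v>V_B^*$, so $V_B^{*,\lambda}\to V_B^*$.

## References

[1] H. Albrecher, J. Ivanovs and X. Zhou, *Exit identities for Lévy processes observed at Poisson arrival times*, Bernoulli 22 (2016), 1364–1382.

[2] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[3] N. Chen and S. G. Kou, *Credit spreads, optimal capital structure, and implied volatility with endogenous default and jump risk*, Math. Finance 19 (2009), 343–378.

[4] S. Christensen and A. Irle, *A general method for finding the optimal threshold in discrete time*, arXiv:1710.08250.

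[5] D. A. Darling, T. Liggett and H. M. Taylor, *Optimal stopping for partial sums*, Ann. Math. Statist. 43 (1972), 1363–1368.

[6] B. Hilberink and L. C. G. Rogers, *Optimal capital structure and endogenous default*, Finance Stoch. 6 (2002), 237–263.

[7] A. E. Kyprianou, *Fluctuations of Lévy Processes with Applications*, 2nd ed., Springer, 2014.

[8] A. E. Kyprianou and B. A. Surya, *Principles of smooth and continuous fit in the determination of endogenous bankruptcy levels*, Finance Stoch. 11 (2007), 131–152.

[9] D. Landriault, B. Li, J. T. Y. Wong and D. Xu, *Poissonian potential measures for Lévy risk models*, Insurance Math. Econom. 82 (2018), 152–166.

[10] H. E. Leland, *Corporate debt value, bond covenants, and optimal capital structure*, J. Finance 49 (1994), 1213–1252.

[11] H. E. Leland and K. B. Toft, *Optimal capital structure, endogenous bankruptcy, and the term structure of credit spreads*, J. Finance 51 (1996), 987–1019.

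[12] D. Mata López, J. L. Pérez and K. Yamazaki, *Effects of positive jumps of assets on endogenous bankruptcy and optimal capital structure: Continuous- and periodic-observation models*, arXiv:2008.10651. Statements and numbering refer to the arXiv version.

[13] Z. Palmowski, J. L. Pérez, B. A. Surya and K. Yamazaki, *The Leland–Toft optimal capital structure model under Poisson observations*, arXiv:1904.03356.

[14] B. A. Surya, *An approach for solving perpetual optimal stopping problems driven by Lévy processes*, Stochastics 79 (2007), 337–361.

[15] B. A. Surya and K. Yamazaki, *Optimal capital structure with scale effects under spectrally negative Lévy models*, arXiv:1109.0897.
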